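\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\pmax}{p_{\max}}

\title{Online Makespan Scheduling in Random Order:\\ A Tight Bound for the Secretary Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online makespan minimization on $m$ identical machines when the jobs arrive in uniformly random order, and we ask which competitive ratio can be achieved with probability tending to $1$ as $m$ grows. In the secretary model, where the number of jobs is known in advance, Albers and Janke placed the answer between $1.257$ and $1.535$. We show that it is exactly $(3+\sqrt{33})/6\approx1.4574$. Our algorithm is deterministic, and the matching lower bound also holds for randomized algorithms. When the number of jobs is unknown, we improve the best known ratio from $1.8478$ to $(1+\sqrt5)/2\approx1.618$. Both algorithms use the job types and machine patterns of online algorithms with advice, with a prefix of the input taking the place of the oracle.
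\end{abstract}

\section{Introduction}

An online scheduling algorithm sees jobs one at a time and must assign each to a machine, permanently, before it sees the next. Its quality is usually measured by the \emph{competitive ratio}: the largest factor by which its makespan can exceed that of an optimal offline schedule. This measure lets an adversary choose both the jobs and their order, and the known hard inputs depend heavily on the order.

Random-order analysis removes the second choice. The adversary fixes a set of jobs, which then arrive in uniformly random order. Albers and Janke studied makespan minimization on $m$ identical machines in two versions of this setting. In the \emph{secretary model}~\cite{AJsec} the algorithm knows the number $n$ of jobs, and in the \emph{random-order model}~\cite{AJrom} it does not. They call an algorithm \emph{nearly $c$-competitive} if it has a constant ratio on every order and, as $m$ grows, ratio $c+o(1)$ on all but a vanishing fraction of the orders. The best possible $c$ has remained open in both models.

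In this paper, we determine it for the secretary model, and we close about two thirds of the gap for the random-order model. Our starting point is the work of Renault, Ros\'en and van Stee~\cite{RRvS} on online algorithms with advice. They showed that an online algorithm can build an almost optimal schedule if an oracle tells it the \emph{type} (rounded size) of each job and the \emph{pattern} (multiset of types) of each machine. Under random arrivals, a short prefix predicts the number of jobs of each type, so the algorithm can compute patterns by itself. The prediction is not exact, and the constant $1.4574$ turns out to be the cost of its errors.

\subsection{Related Work.}
For adversarial orders, Graham's \textsc{greedy} algorithm, which always uses a least loaded machine, is $(2-1/m)$-competitive~\cite{Graham}. Fleischer and Wahl~\cite{FW} obtained the ratio $1.9201$ for large $m$, and Xiao and Tan~\cite{XT} recently proved a lower bound of $1.887$. If the total size of the jobs is known, the optimal ratio is about $1.585$~\cite{AHsemi,KKG}. If the optimal makespan is known, the ratio $139/93\approx1.495$ is achievable for large $m$~\cite{BLSSS}. A constant number of advice bits in total gives $4/3+\eps$~\cite{AHpar}, and a constant number per job gives $1+\eps$~\cite{RRvS}.

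For random orders, \textsc{greedy} is still no better than $2$-competitive as $m\to\infty$~\cite{OT}. With $n$ unknown, Albers and Janke~\cite{AJrom} gave a nearly $1.8478$-competitive algorithm and showed that no deterministic algorithm is nearly $c$-competitive for $c<3/2$. With $n$ known, they gave a nearly $1.535$-competitive algorithm and a lower bound of $1.257$~\cite{AJsec}. To our knowledge, these are the best previous bounds, and the two upper bounds are also the best known for the expected makespan.

\subsection{Our Results.}
For the secretary model, we give a deterministic algorithm that is nearly $c$-competitive for
\[
c=\frac{3+\sqrt{33}}6\approx1.4574
\]
(Theorem~\ref{thm:known}). We prove that no algorithm, deterministic or randomized, does better (Theorem~\ref{thm:lb}). For the random-order model, we give a deterministic algorithm that is nearly $\phi$-competitive, where $\phi=(1+\sqrt5)/2$ (Theorem~\ref{thm:unknown}). We do not know whether $\phi$ is optimal.

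\begin{center}
\begin{tabular}{lcc}
 & previous bounds & with this paper\\\hline
$n$ known & $[1.257,\ 1.535]$ & exactly $(3+\sqrt{33})/6$\\
$n$ unknown & $[3/2,\ 1.8478]$ & $[3/2,\ \phi]$
\end{tabular}
\end{center}
Both upper bounds also hold for the expected makespan as $m\to\infty$.

\subsection{Our Techniques.}
As in~\cite{RRvS}, which builds on the approximation scheme of Hochbaum and Shmoys~\cite{HS}, we group the jobs geometrically into types and give each machine a pattern. An arriving job fills any open slot of its type, and small jobs are handled separately.

Several other ingredients also come from earlier work. Packing a sample and replacing its items by later arrivals is standard in stochastic bin packing~\cite{ADKS,LL}. Albers and Hellwig~\cite{AHpar} combine patterns with reserve machines for surplus jobs. Albers and Janke use a sample to schedule critical jobs ahead of time~\cite{AJsec}, and they keep a few lightly loaded machines for exceptionally large jobs~\cite{AJrom}.

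The new part is the treatment of the jobs that the patterns miss. These are few, but one misplaced job can determine the makespan, and one extra job can double the optimum. We choose the patterns so that an \emph{exact} counting argument applies to these jobs. If the algorithm runs out of room, then the optimal schedule must combine large jobs in a particular way. This raises the lower bound on the optimum, and it identifies machines in our own schedule that can take the excess. The lower bound for the secretary model comes from the tight case of this argument.

\section{Preliminaries}

Throughout, $0<\eps\le1/100$ is fixed and $m$ is sufficiently large in terms of $\eps$. The notation $O(\eps)$ hides absolute constants. Asymptotic notation in $m$ may hide a dependence on $\eps$, but never on the input.

\subsection{Scheduling on $m$ Identical Machines.}
An input is a set of $n$ jobs with nonnegative sizes, not all zero. The \emph{load} of a machine is the total size of its jobs, and the \emph{makespan} is the largest load. The optimal makespan is $\OPT$. The $t$-th job to arrive does so at \emph{time} $t$. Let $P_t$ be the largest size among the first $t$ jobs, and let $A_t$ be their total size divided by $m$. Both $\pmax=P_n$ and $A=A_n$ are at most $\OPT$.

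\subsection{Nearly Competitive Algorithms.}
Following~\cite{AJrom,AJsec}, an algorithm is \emph{nearly $\alpha$-competitive} if two conditions hold. First, its competitive ratio on adversarial orders is bounded by a constant. Second, for every $\gamma>0$, all sufficiently large $m$ and all job sets, the probability over the order that its makespan is at least $(\alpha+\gamma)\OPT$ is at most $\gamma$. Its expected makespan is then at most $(\alpha+o(1))\OPT$.

\begin{fact}\label{fact:diag}
Suppose that, for every $\eps$ and all large $m$, some algorithm is $7$-competitive on every order and has makespan at most $(\alpha+O(\eps))\OPT$ with probability $1-O(\eps)$. Then there is a nearly $\alpha$-competitive algorithm.
\end{fact}

Indeed, we can let $\eps$ tend to $0$ slowly with $m$, and use \textsc{greedy} for small $m$.

\subsection{Types, Patterns and Planned Loads.}
Our algorithms round every positive size up to a power of $1+\eps$. This increases $\OPT$ by a factor of at most $1+\eps$, so for the upper bounds we assume that the sizes are already rounded. The \emph{type} of a job is its size. Let $n_q(t)$ be the number of jobs of type $q$ among the first $t$, and let $n_q=n_q(n)$.

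A \emph{pattern} is a multiset of types, and its \emph{size} is their sum. A machine that is given a pattern has one \emph{slot} for each element. A slot is \emph{open} until a job of its type fills it. The \emph{planned load} of a machine is its load plus the total size of its open slots. Filling a slot does not change the planned load. To bound the makespan, it is therefore enough to bound the planned load when patterns are assigned and whenever a job is placed outside a slot.

\subsection{Sampling.}
The following lemma is a uniform version of the estimates in~\cite{AJrom,AJsec}.

\begin{lemma}\label{lem:sample}
Fix $\rho>0$. With probability $1-o(1)$, for all $t\le n$ and all types $q\ge\rho\,\OPT$,
\[
n_q(t)=\tfrac tn\, n_q\pm O(m^{4/5})\qquad\text{and}\qquad A_t=\tfrac tn A\pm O(m^{-1/5})\,\OPT .
\]
\end{lemma}
\begin{proof}
There are $O(1)$ such types. Each of $n_q(t)$ and $mA_t/\OPT$ is the sum of $t$ values drawn without replacement from $n$ values in $[0,1]$ whose total is $O(m)$. Its variance is thus $O(m)$. By Chebyshev's inequality, it deviates from its mean by more than $m^{4/5}$ with probability $O(m^{-3/5})$. Take a union bound over the times $\lfloor jn/J\rfloor$, $0\le j\le J=\lceil m^{1/5}\rceil$. The sums are monotone in $t$, and their means change by $O(m^{4/5})$ between consecutive such times.
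\end{proof}

\begin{fact}\label{fact:top}
Let $0<\delta<1$ and $K=\lceil1/(\eps\delta)\rceil$, and fix a set of $K$ largest jobs (all the jobs, if $n<K$). With probability at least $1-\eps$, every job larger than $P_{\lceil\delta n\rceil}$ belongs to this set.
\end{fact}

This holds because all $K$ jobs miss the first $\lceil\delta n\rceil$ positions with probability at most $(1-\delta)^K\le\eps$.

\section{An Optimal Algorithm for the Secretary Model}\label{sec:known}

The algorithm of this section runs \textsc{greedy} on a sample and derives from it an estimate $L$ that is essentially a lower bound on $\OPT$. It then reserves slots for almost all the jobs that are large compared to $L$, and leaves a few machines free for the remaining ones. We prove the following.

\begin{theorem}\label{thm:known}
In the secretary model, there is a deterministic nearly $c$-competitive algorithm for $c=(3+\sqrt{33})/6$.
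\end{theorem}

Let $x=c-1\approx0.457$ and $y=c/2\approx0.729$. Since $3c^2-3c-2=0$, we have
\begin{equation}\label{eq:c}
1+y=c(x+y),\qquad 1-x=(c-1)(x+y),\qquad 3xc=2,\qquad x+y<3x<c .
\end{equation}
Given $L>0$, we classify the jobs by size and give them weights $w_L$ as follows.
\begin{center}
\begin{tabular}{lcccc}
class & small & light & heavy & huge\\\hline
size & $[0,xL]$ & $(xL,yL]$ & $(yL,L]$ & $(L,\infty)$\\
weight & $0$ & $1$ & $2$ & $2$
\end{tabular}
\end{center}
The weight of a machine is the total weight of its jobs.

\begin{fact}\label{fact:weight}
A machine of weight at least $3$ has load more than $(x+y)L$. If its load is at most $3xL$, then its jobs that are not small are exactly one heavy job and one light job.
\end{fact}
\begin{proof}
Three jobs of positive weight have total size more than $3xL$. Two jobs of weight $2$, or a huge job and a light job, have total size more than $cL>3xL$. The only other possibility is a heavy job and a light job.
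\end{proof}

\subsection{The Algorithm.}
Let $\delta=\eps^3$, $K=\lceil1/(\eps\delta)\rceil$ and $\eta=\eps/K$. We assume that $n>m$, since otherwise \textsc{greedy} is optimal.

\paragraph{The Sample}
The first $s=\lceil\delta n\rceil$ jobs form the \emph{sample} and are scheduled by \textsc{greedy}. If they all have size $0$, we continue with \textsc{greedy}. In the event of Fact~\ref{fact:top}, this is optimal, as at most $K\le m$ sizes are then positive. So assume that $P_s>0$.

Let $r=n/s\ge1/(2\delta)$ and $s_q=n_q(s)$. A type $q$ is \emph{frequent} if $s_q\ge m^{9/10}$. Let $L$ be the smallest power of $1+\eps$ such that
\begin{equation}\label{eq:L}
L\ge P_s,\qquad L\ge rA_s,\qquad \sum_{q\text{ frequent}}w_L(q)\,rs_q\le(2+\eta)m .
\end{equation}
From now on, classes and weights refer to this $L$. There are $O(1)$ light and heavy types.

\paragraph{Machine Patterns}
For every frequent type $q$ that is light or heavy, we create $k_q=2\lfloor(1-\eta)rs_q/2\rfloor$ slots. If $q$ is heavy, they form $k_q$ patterns $\{q\}$. If $q$ is light, they form $k_q/2$ patterns $\{q,q\}$. Each pattern has weight $2$ and size at most $cL$. By~\eqref{eq:L}, the number $N$ of patterns is at most $(1-\eta/2)m$, and their total size $\Pi$ is at most $mL$.

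These patterns are given to $N$ machines. Another $F=\min\{m-N,\lceil2\eta m\rceil\}\ge\eta m/2$ machines are \emph{free}, and any remaining machines get the empty pattern. Among the machines with a heavy pattern, the $G=\lceil\eta m\rceil$ with the smallest types are \emph{protected} (all of them, if there are fewer). A machine that is neither free nor protected is a \emph{host}. There are at least $(1-4\eta)m$ hosts.

We match these roles to the actual machines as follows. \textsc{greedy} placed each sample job on a load of at most $A_s\le2\delta L<\eps L$. Hence the sample jobs larger than $\eps L$ are on distinct machines, and there are at most $2\eps^2m$ of them. Consider such a job, of type $q$.
\begin{itemize}
\item If it is light or heavy and $q$ is frequent, its machine gets a pattern containing $q$, and the job fills a slot. This is possible because $k_q/2\ge s_q$.
\item If it is light or heavy and $q$ is not frequent, its machine becomes free. There are only $O(m^{9/10})$ such jobs.
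\item If it is small, its machine becomes a host whose pattern has size at most $(1+\eps)L$. Since $\Pi\le mL$, at least $(\eps/2-4\eta)m>2\eps^2m$ host roles qualify, so enough are left.
\end{itemize}
All other machines have load at most $2\eps L$, and they take the remaining roles arbitrarily. Every planned load is now at most $(c+2\eps)L$.

\medskip
After the sample, a job fills an open slot of its type if there is one. Otherwise, it is scheduled according to its class.

\paragraph{Small Jobs} The job goes to a host of least planned load.

\paragraph{Light Jobs} The job goes to a free machine of weight $1$ or, failing that, to a free machine of weight $0$. If neither exists, the job \emph{overflows} and goes to a host of least planned load.

\paragraph{Heavy and Huge Jobs} The job goes to a free machine of weight $0$. If there is none, the job \emph{overflows}. It then goes to a machine of least planned load among all machines other than the free machines of weight $1$.

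\subsection{Analysis.}
We begin with two bounds that hold for every order.

\begin{lemma}\label{lem:worst}
The makespan is at most $5\,\OPT$ and at most $\pmax+2(L+A)$.
\end{lemma}
\begin{proof}
After the sample, all loads are at most $A+\pmax$. A pattern adds at most two jobs to a machine, and a free machine receives at most two jobs that do not overflow. The resulting planned loads are at most $4\,\OPT$, and also at most $\pmax+2L$. Every other job is placed on a planned load no larger than the average over the hosts, which is at most $1.1(\Pi/m+A)$. Finally, $\Pi/m\le\min\{L,2\pmax\}$.
\end{proof}

A job is \emph{late} if it arrives after time $(1-\eta)n$. An order is \emph{good} if:
\begin{enumerate}
\item[(G1)] the estimates of Lemma~\ref{lem:sample} hold for $\rho=1/30$;
\item[(G2)] at most $K$ jobs are larger than $P_s$, and none of them is late;
\item[(G3)] for each type $q\ge\OPT/30$, at least half of its jobs are neither in the sample nor late.
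\end{enumerate}
By Fact~\ref{fact:top}, (G2) fails with probability at most $\eps+K\eta+o(1)$. A given job is in the sample or late with probability at most $2\delta$. So, by Markov's inequality, (G3) fails for each of the $O(1/\eps)$ types with probability at most $4\delta$. Thus the order is good with probability $1-O(\eps)$. For the rest of the section, we fix a good order.

\begin{lemma}\label{lem:L}
$L\le(1+\eps)^2\OPT$ and $A\le L+o(1)\OPT$.
\end{lemma}
\begin{proof}
By (G1), $rA_s=A\pm o(1)\OPT$, which gives the second claim. Let $L'$ be the smallest power of $1+\eps$ that is at least $(1+\eps)\OPT$. It satisfies the first two conditions of~\eqref{eq:L}. Applying Fact~\ref{fact:weight} to an optimal schedule shows that the total $w_{L'}$-weight of the jobs is at most $2m$. By (G1), $L'$ satisfies the third condition too, so $L\le L'$.
\end{proof}

If $L<\OPT/10$, Lemmas~\ref{lem:worst} and~\ref{lem:L} bound the makespan by $(1.4+o(1))\OPT$, and we are done. So assume that $L\ge\OPT/10$. Then (G1) and (G3) apply to all light and heavy types. For these types, $n_q=rs_q\pm O(m^{4/5})$, and in particular $n_q=O(m^{9/10})$ if $q$ is not frequent. By (G2), at most $K$ jobs are huge. Hence the total weight $W$ of the jobs satisfies
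\begin{equation}\label{eq:W}
W\le(2+\eta)m+o(m)\qquad\text{and}\qquad W-2N\le\eta(2+\eta)m+o(m).
\end{equation}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] Every slot is eventually filled.
\item[(b)] At all times, some host has planned load at most $(1+\eps)L$.
\item[(c)] Only late jobs overflow. In particular, no huge job overflows.
\item[(d)] At the end, at most one free machine has weight $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A type with slots has $s_q\ge m^{9/10}$, so $n_q\ge rs_q-O(m^{4/5})\ge k_q$.

(b) By (a), the planned loads always sum to at most $mA\le(1+o(1))mL$, and there are at least $(1-4\eta)m$ hosts.

(c) By time $(1-\eta)n$, at most $k_q+O(m^{4/5})$ jobs of a type with slots have arrived. So only $o(m)$ jobs have needed a free machine, whereas $F\ge\eta m/2$. Huge jobs are not late by (G2).

(d) Initially, the free machines of weight $1$ are those holding a sample job of an infrequent light type. By (G3), at least as many jobs of these types arrive after the sample, and they have no slots. A light job without a slot uses a machine of weight $1$ whenever there is one. So the number of these machines reaches $0$, and it never exceeds $1$ afterwards.
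\end{proof}

By (b), a small job creates a planned load of at most $(1+\eps)L+xL=(c+\eps)L$. The jobs that go to a free machine without overflowing bring its load to at most $\max\{cL,\pmax\}+2\eps L$. It remains to consider overflowing jobs.

\begin{lemma}\label{lem:count}
Suppose that some job overflows, and let $h$ be the number of overflowing heavy jobs. Then $W>2m$, $2h-1\le W-2m$ and $h\le G$.
\end{lemma}
\begin{proof}
The jobs outside slots have total weight $W-2N$, and at any time only $o(m)$ free machines have weight $1$. By~\eqref{eq:W}, fewer than $2\eta m$ free machines ever have positive weight. An overflow therefore implies that $F=m-N$, so every machine is free or has a pattern of weight $2$.

After an overflow, no free machine has weight $0$. By Lemma~\ref{lem:basic}(a) and (d), the jobs that do not overflow have total weight at least $2m-1$. Hence $W\ge2m-1+2h$. This gives $W>2m$ if $h\ge1$, and it gives $h\le G$ by~\eqref{eq:W}. If $h=0$, then a light job overflows. At that moment every free machine has weight $2$, so again $W>2m$.
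\end{proof}

\begin{lemma}\label{lem:over}
An overflowing job creates a planned load of at most $c\,\OPT+2\eps L$.
\end{lemma}
\begin{proof}
Since $W>2m$, an optimal schedule has a machine of weight at least $3$. By Fact~\ref{fact:weight},
\begin{equation}\label{eq:jump}
\OPT>(x+y)L .
\end{equation}
By Lemma~\ref{lem:basic}(b) and~\eqref{eq:c}, an overflowing light job creates a planned load of at most $(1+y+\eps)L\le c\,\OPT+\eps L$. An overflowing heavy job creates one of at most $(2+\eps)L$. If $\OPT\ge3xL$, this is also at most $c\,\OPT+\eps L$.

Now let $\OPT<3xL$, and let $B$ be the set of heavy jobs of size at most $\OPT-xL$. By Fact~\ref{fact:weight}, at least $W-2m$ machines of an optimal schedule hold a heavy job together with a light job. These heavy jobs are in $B$, so $|B|\ge2h-1$. Since $B$ is a union of types, (G3) shows that at least $h$ jobs of $B$ are not late. Each of them is in a slot or on a free machine, and no two share a machine.

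Call a machine a \emph{spot} if it is protected and its pattern is a type of $B$, or if it is free and holds a job of $B$ that is not late. If at least $G$ machines have a type of $B$ as their pattern, then all $G\ge h$ protected machines are spots. Otherwise, all such machines are protected, and each of the $h$ jobs above is on its own spot. In both cases there are at least $h$ spots before the first overflow.

Apart from its job of $B$, a spot receives nothing after the sample except overflowing heavy jobs. Until it receives one, its planned load is at most $\OPT-xL+2\eps L$. So each of the $h$ overflowing heavy jobs is placed on a planned load no larger than this. By~\eqref{eq:c} and~\eqref{eq:jump}, the result is at most
\[
\OPT+(1-x)L+2\eps L=\OPT+(c-1)(x+y)L+2\eps L\le c\,\OPT+2\eps L. \qedhere
\]
\end{proof}

With Lemma~\ref{lem:L}, we conclude that the makespan on a good order is at most $(c+O(\eps))\OPT$. Lemma~\ref{lem:worst} and Fact~\ref{fact:diag} complete the proof of Theorem~\ref{thm:known}.

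\section{An Algorithm for an Unknown Number of Jobs}\label{sec:unknown}

Without knowing $n$, the algorithm cannot sample a fixed fraction of the input. Instead, it makes a \emph{plan} when the average load reaches a small fraction of the largest size $Q$ seen so far. The plan consists of the patterns of the longest predicted input that fits into makespan $\phi Q$. It is safe to follow these patterns wherever the input ends. If the input outlasts them, then $Q$ is at most about $(\phi-1)\OPT$, and a greedy rule suffices.

\begin{theorem}\label{thm:unknown}
In the random-order model, there is a deterministic nearly $\phi$-competitive algorithm for $\phi=(1+\sqrt5)/2$.
\end{theorem}

We ignore jobs of size $0$, since the others still arrive in random order. In this section, let
\[
z=\phi-1=\frac1\phi,\quad \eta=\eps^3,\quad \delta=\eps^9,\quad K=\Big\lceil\frac1{\eps\delta}\Big\rceil,\quad \xi=\frac{\eps}{K^2},\quad \kappa=\xi^4,\quad g=\lfloor\sqrt m\rfloor .
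\]

\subsection{The Algorithm.}
The algorithm keeps a \emph{scale} $Q$, initially $0$. It uses the following rule whenever no plan is in force.

\paragraph{The Default Rule}
The job at time $t$ is \emph{ordinary} if its size is at most $\max\{Q,A_t/2\}$. An ordinary job goes to the $(g+1)$-st least loaded machine, and any other job goes to a least loaded machine. After this placement, if
\begin{equation}\label{eq:start}
A_{t-1}<\eta P_t\le A_t\qquad\text{and}\qquad Q\le\eps^2P_t,
\end{equation}
the algorithm sets $Q=P_t$ and makes a plan.

\paragraph{Machine Patterns}
Let $t_0$ be the time at which the plan is made. Let $s_q=n_q(t_0)$ and $a=A_{t_0}$, so that $\eta Q\le a\le(\eta+1/m)Q$. A job is \emph{tiny} if its size is at most $\eps Q$, and \emph{huge} if its size exceeds $Q$. Below, $q$ ranges over the $O(1)$ types in $(\eps Q,Q]$. Such a type is \emph{frequent} if $s_q\ge m^{9/10}$.

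The \emph{horizon} $H$ is the largest integer such that, for $h=H/t_0$,
\begin{enumerate}
\item[(i)] $ha\le\phi Q$, and
\item[(ii)] the job set with $\lfloor hs_q\rfloor$ jobs of each frequent type $q$ has a schedule $S$ on $m$ machines with makespan at most $\phi Q$.
\end{enumerate}
If $ha\le zQ$, then \textsc{greedy} finds such a schedule. Hence $1/(2\eta)\le h\le\phi/\eta$.

Let $\lambda=\max\{Q,ha\}\le\phi Q$. A job is \emph{big} if its size exceeds $z\lambda$; this includes the huge jobs. A machine of $S$ holds at most $2/\eps$ jobs, of which at most two are big. In particular, $S$ has $O(1)$ distinct patterns. A machine of $S$ without a big job is \emph{plain}. We make some machines \emph{free} by deleting their patterns.
\begin{description}
\item[Case I: at least $\xi^2m$ machines are plain.] For each plain pattern, we free a $\xi$-fraction of its machines, rounded up.
\item[Case II: fewer machines are plain.] We free all plain machines and, for each other pattern, a $\xi$-fraction of its machines, rounded up.
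\end{description}
The remaining machines are \emph{hosts}. If a type $q$ now has fewer than $hs_q/2$ slots, we cancel all of them. Let $k_q$ be the final number of slots of type $q$, and let $F\le2\xi m$ be the number of free machines.

\begin{fact}\label{fact:plan}
In Case~I, $F\ge\xi^3m$, and $k_q=\lfloor hs_q\rfloor$ for frequent big types. In Case~II, $F\ge\xi m$, every host has a big slot, and $(1-\xi)hs_q-O(1)\le k_q\le(1-\xi)hs_q$ for frequent big types. In both cases,
\[
D:=\sum_q\max\{0,(1-\xi)hs_q-k_q\}\le F/10 .
\]
\end{fact}
\begin{proof}
Only the last claim needs an argument. Infrequent types contribute $o(m)$ to $D$. In Case~I, frequent types contribute $O(1)$. In Case~II, let $d_q$ be the number of jobs of type $q$ on plain machines of $S$, so that $\sum_qd_q\le2\xi^2m/\eps$. Before cancellation, a frequent type has at least $(1-\xi)hs_q-d_q-O(1)$ slots. If they are cancelled, then $hs_q\le3d_q+O(1)$. Thus $D\le6\xi^2m/\eps+o(m)\le\xi m/10$.
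\end{proof}

Lemma~\ref{lem:state} below shows that, at time $t_0$, the load of each machine exceeds its largest job by at most $\eps Q$. So the jobs that are not tiny are on distinct machines. We match roles to machines so that each of these jobs with $k_q>0$ fills a slot. This is possible by Hall's theorem: a set $X$ of such types has at least $\frac h2\sum_{q\in X}s_q$ slots, which lie on at least $\frac{\eps h}4\sum_{q\in X}s_q\ge\sum_{q\in X}s_q$ hosts. The machines of the other jobs that are not tiny, at most $D$ in number, become free. The remaining machines have load at most $2\eps Q$ and take the remaining roles. Every planned load is now at most $(\phi+2\eps)Q$.

\paragraph{Following the Plan}
The plan is in force at the times $t_0<t\le(1+\kappa)H$. A job fills an open slot of its type if there is one. Otherwise:
\begin{itemize}
\item In \emph{stage 1}, where $t\le(1-\xi)H$, a job that is not tiny goes to a free machine that holds only tiny jobs, if any at all.
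\item In \emph{stage 2}, where $t>(1-\xi)H$, a big job goes to a free machine that holds no big job.
\item Every other job, including one for which no such free machine exists, goes to a host of least planned load.
\end{itemize}
When the plan ends, its open slots are discarded and the default rule resumes.

\subsection{Analysis.}
Again, we first consider arbitrary orders.

\begin{lemma}\label{lem:state}
At every time $t$, the planned load of each machine exceeds its largest job by at most $4Q+2A_t$. When a plan of scale $Q$ is about to be made, this excess is at most $\eps Q$. In particular, the makespan is at most $\pmax+4Q+2A\le7\,\OPT$.
\end{lemma}
\begin{proof}
We use induction on $t$. After a job is placed outside a slot, the excess is at most the previous planned load of its machine. This is at most $A_tm/(m-g)\le2A_t$ under the default rule. It is at most $(\phi Q+A_t)/(1-2\xi)$ on a host of least planned load, and at most $(1+2\eps)Q$ on a free machine. When a plan of scale $Q$ is made, the old scale is at most $\eps^2Q$. So the excess is at most $4\eps^2Q+2a\le\eps Q$ before the patterns are assigned, and at most $(\phi+2\eps)Q$ afterwards.
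\end{proof}

\begin{lemma}\label{lem:default}
Suppose that at least $g$ machines have load at most $\theta$ at time $t_1$. Suppose also that no plan is in force or is made after $t_1$, and that at most $K$ later jobs are not ordinary. Then each later job creates a load of at most
\[
\max\big\{\theta+\OPT,\ (1+o(1))\OPT+\max\{Q,\OPT/2\}\big\}.
\]
\end{lemma}
\begin{proof}
An ordinary job is placed on a load of at most $Am/(m-g)$. It can reduce the number of machines of load at most $\theta$ only if that number exceeds $g$. So at least $g-K>0$ such machines always remain for the other jobs.
\end{proof}

In this section, an order is \emph{good} if:
\begin{enumerate}
\item[(H1)] the estimates of Lemma~\ref{lem:sample} hold for $\rho=\eps\delta/20$;
\item[(H2)] at most $K$ jobs are larger than $P_{\lceil\delta n\rceil}$;
\item[(H3)] no plan made at a time $t_0\ge\delta n$ meets a huge job in its stage 2.
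\end{enumerate}

\begin{lemma}\label{lem:good}
The order is good with probability $1-O(\eps)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sample} and Fact~\ref{fact:top}, it suffices to bound the probability that (H2) holds and (H3) fails. Since $h\ge2$, at most $1+\log_2(1/\delta)\le K$ plans are made from time $\delta n$ on. Condition on the arrivals up to the making of one of them. This fixes $H$ and the set of huge jobs, which we may assume has at most $K$ elements. If stage 2 is reached, then $H\le n/(1-\xi)$. So $t_0\le n/2$, and stage 2 has at most $3\xi n$ steps, as $n\ge t_0\ge\eta m$ is large. The remaining jobs arrive in uniform order, so stage 2 contains a huge job with probability at most $6\xi K$. Summing over the plans gives $6\xi K^2=6\eps$.
\end{proof}

Fix a good order, and let $Q$ be the final scale. If $Q$ and $A$ are both at most $\OPT/10$, then Lemma~\ref{lem:state} bounds the makespan by $1.6\,\OPT$. We therefore assume that
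\begin{equation}\label{eq:nontriv}
\max\{Q,A\}>\OPT/10 .
\end{equation}

\begin{lemma}\label{lem:noplan}
If no plan is made at a time $t_0\ge\delta n$, the makespan is at most $\phi\,\OPT$.
\end{lemma}
\begin{proof}
By (H1) and~\eqref{eq:start}, $Q\le2\delta\,\OPT/\eta=2\eps^6\OPT$. So $A>\OPT/10$ by~\eqref{eq:nontriv}, and hence $n>m/10$. All plans have ended by time $t^*=\lceil2\eps^6n\rceil$, and $A_{t^*}\le3\eps^6\OPT$.

We claim that $P_{t^*}\le\eps^2\OPT$. Otherwise $A_{t^*}<\eta P_{t^*}$, while $A_n\ge\eta P_n$. The first $t>t^*$ with $A_t\ge\eta P_t$ would then satisfy~\eqref{eq:start} and start a plan, a contradiction. By (H2), it follows that at most $K$ jobs are larger than $\eps^2\OPT$.

Let $t_1=\lceil\eps n\rceil$, so that $\eps\,\OPT/20\le A_{t_1}\le2\eps\,\OPT$. At time $t_1$, all loads are at most $(1+5\eps)\OPT$ by Lemma~\ref{lem:state}, and at least half of the machines have load at most $\theta=4\eps\,\OPT$. A later job that is not ordinary is larger than $\eps\,\OPT/40>\eps^2\OPT$, so there are at most $K$ of these. Lemma~\ref{lem:default} bounds the later loads by $(3/2+o(1))\OPT$.
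\end{proof}

\begin{lemma}\label{lem:plan}
If the last plan is made at a time $t_0\ge\delta n$, the makespan is at most $(\phi+O(\eps))\OPT$.
\end{lemma}
\begin{proof}
All notation refers to the last plan. By (H2), at most $K$ jobs are huge. Since $Q\ge a\ge\delta A-o(1)\OPT$, inequality~\eqref{eq:nontriv} gives $Q\ge\delta\,\OPT/20$. So (H1) covers all types in $(\eps Q,Q]$, and for all $t\le n$,
\begin{equation}\label{eq:pred}
n_q(t)=\frac t{t_0}s_q\pm O(m^{4/5}),\qquad A_t=\frac t{t_0}a\pm o(1)Q .
\end{equation}
At time $t_0$, all planned loads are at most $(\phi+2\eps)\OPT$.

While the plan is in force, type $q$ has $\max\{0,k_q-n_q(t)\}$ open slots. By~\eqref{eq:pred}, the open slots have total size at most $\max\{0,h-t/t_0\}\,ma+o(m)Q$. So the planned loads sum to at most $(1+\kappa)mha+o(m)Q$. Hence some host always has planned load at most $(1+\eps)\lambda$.

\emph{Stage 1.} By~\eqref{eq:pred}, the number of jobs that arrive by the end of this stage, are not tiny and have no slot is at most $D+o(m)\le F/5$. Each of them gets its own free machine, whose load is then at most $\OPT+2\eps Q$. A tiny job creates a planned load of at most $(1+\eps)\lambda+\eps Q\le(\phi+3\eps)Q$.

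\emph{Stage 2.} If this stage is reached, then $\OPT\ge\max\{Q,A\}\ge(1-2\xi)\lambda$ by~\eqref{eq:pred}. By (H3), no job of this stage is huge. A job that is not big creates a planned load of at most $(1+\eps)\lambda+z\lambda=(\phi+\eps)\lambda$. A big job placed on a free machine creates a load of at most $2\eps Q+z\lambda+Q\le(\phi+2\eps)\lambda$.

It remains to consider a big job that has no slot and finds a big job on every free machine. Recall that $S$ has at most $2m$ big jobs. In Case~I, Fact~\ref{fact:plan} and~\eqref{eq:pred} show that at most $2\kappa m+o(m)<F$ big jobs lack a slot by the end of the plan, so this situation does not arise. In Case~II, at most $\xi m/2+o(m)<F$ big jobs lack a slot by time $(1-3\xi/4)H$. So the situation can only arise after that time. By~\eqref{eq:pred} and $s_q\ge m^{9/10}$, all big slots are filled by then. Every machine thus holds a big job, and the current job is one more. Therefore $\OPT>2z\lambda$, and the job creates a planned load of at most
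\[
(1+\eps)\lambda+Q\le2\phi z\lambda+\eps\lambda\le\phi\,\OPT+\eps\lambda .
\]

\emph{After the plan.} Suppose that $n>(1+\kappa)H$. The value $H+1$ violates (i) or (ii). If it violates (i), then $A\ge(\phi-o(1))Q$ by~\eqref{eq:pred}. If it violates (ii), then $\OPT>\phi Q$, because $n_q\ge(H+1)s_q/t_0$ for every frequent type. Either way, $Q\le(z+o(1))\OPT$.

At least $4F/5\ge g$ free machines had load at most $2\eps Q$ after stage 1. Each received at most one job in stage 2, and that job was not huge. Their loads are thus at most $\theta=(1+2\eps)Q$. Later jobs that are not ordinary are huge, so there are at most $K$ of them. Lemma~\ref{lem:default} now bounds all later loads by $(1+z+O(\eps))\OPT=(\phi+O(\eps))\OPT$.
\end{proof}

Lemmas~\ref{lem:state}, \ref{lem:good}, \ref{lem:noplan} and~\ref{lem:plan}, together with Fact~\ref{fact:diag}, prove Theorem~\ref{thm:unknown}.

\section{Lower Bound for the Secretary Model}\label{sec:lb}

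We now show that the ratio in Theorem~\ref{thm:known} is the best possible. Let $c$, $x$ and $y$ be as in Section~\ref{sec:known}, and let $m\ge4$. We define three job sets, each with $n=m+3$ jobs. Each has $m-3$ jobs of size $1$ and six special jobs with the following sizes.
\begin{center}
\begin{tabular}{c|cccccc|c}
 & $J_1$ & $J_2$ & $J_3$ & $J_4$ & $J_5$ & $J_6$ & $\OPT$ is at most\\\hline
$I_1$ & $x$ & $x$ & $0$ & $0$ & $1$ & $1$ & $1$\\
$I_2$ & $x$ & $x$ & $y$ & $y$ & $0$ & $0$ & $1$\\
$I_3$ & $x$ & $x$ & $y$ & $y$ & $1$ & $0$ & $x+y$
\end{tabular}
\end{center}
For the last column, put $J_1$ and $J_2$ together in $I_1$ and $I_2$, and pair each $x$ with a $y$ in $I_3$. Every other job of positive size then has a machine to itself.

\begin{theorem}\label{thm:lb}
For every $m\ge4$ and every online algorithm that knows $n$, deterministic or randomized, there is a job set on which the makespan is at least $c\,\OPT$ with probability at least $1/2160$. Hence no algorithm is nearly $\alpha$-competitive for any $\alpha<(3+\sqrt{33})/6$.
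\end{theorem}
\begin{proof}
Run the algorithm on all three sets with the same order and the same random bits. With probability $1/720$, the special jobs arrive in the relative order $J_1,\dots,J_6$. The runs on $I_1$ and $I_2$ then agree before $J_3$ arrives, and the runs on $I_2$ and $I_3$ agree before $J_5$ arrives. Suppose that the makespan is below $c\,\OPT$ in all three runs.

In $I_1$, the makespan is below $c=1+x$. So the $m-1$ jobs of size $1$ are on distinct machines, and $J_1$ and $J_2$ are both on the remaining machine.

Hence $J_1$ and $J_2$ also share a machine in $I_2$. Since $2y=c$ and $2x+y>c$, the jobs $J_3$ and $J_4$ are on two further machines.

The same holds in $I_3$, so these three machines each carry at least $y$ from $J_1,\dots,J_4$. Only $m-3$ other machines remain for the $m-2$ jobs of size $1$. Either two of these jobs share a machine, or one of them is on one of the three machines. In both cases, the makespan is at least $1+y=c(x+y)\ge c\,\OPT$, a contradiction.

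Thus, with probability at least $1/720$, some run has makespan at least $c\,\OPT$. One of the three sets accounts for at least a third of this probability.
\end{proof}

Jobs of size $0$ are not essential here. Giving them a tiny positive size lowers the bound by an arbitrarily small amount.

\section{Comparison to the Advice and Random-Order Models}

The three job sets of Section~\ref{sec:lb} differ in only four jobs. An oracle can tell them apart with two bits, but a sample cannot. Since a constant amount of advice gives the ratio $4/3+\eps$ on every order~\cite{AHpar}, Theorem~\ref{thm:lb} shows that, for guarantees that hold with high probability, random arrivals are worth strictly less than constant advice.

On the other hand, $c<3/2$. Theorem~\ref{thm:known} and the lower bound of~\cite{AJrom} therefore separate the secretary model from the random-order model for deterministic algorithms. The earlier bounds left open whether knowing $n$ improves the optimal ratio at all.

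\section{Conclusions}

We showed that the optimal ratio of a nearly competitive algorithm for makespan minimization in the secretary model is $(3+\sqrt{33})/6$. Two questions remain open. When $n$ is unknown, the optimal deterministic ratio lies between $3/2$ and $\phi$. For the expected makespan, our upper bounds apply, but Theorem~\ref{thm:lb} does not give a matching lower bound, and smaller ratios may be possible.

\end{document}
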